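\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,textwidth=6in,textheight=8.5in,centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\coNP}{\mathsf{coNP}}
\begin{document}
\title[Uniform test sets for bounded delay]{Uniform test sets for morphisms with bounded delay and HDT0L equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every language has a finite subset on which the agreement of two morphisms can be tested. Whether the size of this subset can be bounded in terms of the alphabet is a long-standing open problem. We prove such a bound for morphisms of any fixed deciphering delay. A language over $n$ letters has a test set of at most $n+\binom n2n^{2p}$ words for morphisms of delay at most $p$, and hence of at most $n(n+1)/2$ words for prefix morphisms. The bound is independent of the lengths of the words and of the images. For a finite language, the test set is selected in one pass and in polynomial time. We obtain a similar bound for chains of equations, between finite or infinite words, whose two sides use disjoint unknowns. It follows that inequivalent HDT0L systems built from prefix morphisms are distinguished by a control word of length polynomial in their alphabet sizes, so their equivalence problem is in $\coNP$. The test set problem for unrestricted morphisms is not settled here.
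\end{abstract}
\maketitle

\section{Introduction}

A subset $T$ of a language $L$ is a test set for a class of morphisms if any two morphisms of the class that agree on $T$ also agree on $L$. Ehrenfeucht conjectured that every language over a finite alphabet has a finite test set for all morphisms. Culik and Karhum\"aki reformulated the conjecture as a compactness property of word equations \cite{CK1983}, and Albert and Lawrence \cite{AL1985} and Guba \cite{Guba1986} proved it. These proofs rest on Hilbert's basis theorem and give no bound on the size of $T$.

The quantitative problem asks for a bound depending only on the alphabet. Equivalently, it asks whether the size of an independent system of word equations is bounded in terms of the number of unknowns. The same question is open for chains of equations \cite{KS2011}. Binary languages have test sets of at most three words \cite{EKR1983}. For three unknowns, the maximum size of an independent system lies between $4$ and $18$ \cite{Hamai2026,NS2022,Saarela2019}. For $n$ unknowns there are independent systems of size $\Omega(n^4)$ \cite{KP1996}. The upper bounds of Saarela \cite{Saarela2015} and of Holub and \v Zemli\v cka \cite{HZ2015} concern solutions of rank $n-1$ and depend on the lengths of the equations.

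Before the conjecture was proved, Choffrut and Karhum\"aki established it for morphisms whose deciphering delay is at most a fixed integer $p$ \cite{ChK1985}. We solve the quantitative problem for this class. Every language over $n$ letters has a test set of at most $n+\binom n2n^{2p}$ words, and the same number bounds the length of chains. The case $p=0$ is that of prefix morphisms. This case is already expressive, since the Post correspondence problem is undecidable for biprefix morphisms \cite{Ruohonen1985}. Our bound grows with $p$, so it is only a partial answer to the unrestricted problem.

The argument extends to equations $g(u)=h(v)$ in which $u$ and $v$ are words over different alphabets. This form applies to the equivalence of HDT0L systems. That problem is decidable in general \cite{Honkala2000}, and the theory of polynomial automata gives an Ackermannian upper bound \cite{BDSW2017}. For a single marked table, Honkala showed that $2n+1$ terms decide the equivalence of D0L sequences \cite{Honkala2012}. We allow arbitrarily many prefix tables and bound the length of a shortest distinguishing control word by a polynomial in the alphabet sizes.

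Two ingredients of the proof are known. The first is that the place where two solutions branch determines the overflow of one morphism over the other. This is the critical overflow argument from the study of binary equality sets \cite{EKR1983}. Related determinism arguments underlie the work on marked morphisms of Halava, Hirvensalo, and de Wolf \cite{HHW2001} and of Ciobanu and Logan \cite{CL2020}. The second is the method of Bulatov and Dalmau \cite{BD2006}, who reconstruct a relation with a Mal'tsev polymorphism from witnesses of its forks by correcting one position at a time. Here the correction is a cut-and-paste operation on words. Its validity for a pair of morphisms reduces to one linear equation on the lengths of their images. There are boundedly many fork types and boundedly many independent linear equations, and these two numbers add up to our bound.

\section{Bounded delay and fork exchange}\label{sec:forks}

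Let $X$ and $Y$ be nonempty finite alphabets, and put $n=|X|$ and $k=|Y|$. We write $X^\omega$ for the set of right-infinite words over $X$, and $x\wedge x'$ for the longest common prefix of two words. The Parikh vector $\Psi(u)\in\Q^X$ counts the occurrences of each letter in $u\in X^*$.

Fix $p\geq0$. A morphism $g:X^*\to A^*$ has \emph{delay at most $p$} if it is nonerasing and, for all $a,b\in X$ and $s,t\in X^*$ with $|s|\geq p$,
\begin{equation}\label{eq:delay}
 g(as)\text{ is a prefix of }g(bt)\quad\Longrightarrow\quad a=b.
\end{equation}
Morphisms of delay $0$ are \emph{prefix morphisms}. They include the \emph{marked} morphisms, whose images of distinct letters are nonempty and begin with distinct letters. A nonerasing morphism also acts on infinite words.

A \emph{$p$-pair} is a pair $\varphi=(g,h)$ of morphisms $g:X^*\to A^*$ and $h:Y^*\to A^*$, both of delay at most $p$. The alphabet $A$ may depend on the pair. An \emph{equation} is an element $(x,y)$ of $X^*\times Y^*$ or of $X^\omega\times Y^\omega$, and $\varphi$ \emph{solves} it if $g(x)=h(y)$. The \emph{balance} of $\varphi$ on finite words is
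\[
 \lambda_\varphi(u,v)=|g(u)|-|h(v)|.
\]
It depends linearly on $(\Psi(u),\Psi(v))$, so we also regard $\lambda_\varphi$ as a linear form on $\Q^X\oplus\Q^Y$.

A sequence $E_1,\ldots,E_m$ of equations is a \emph{$p$-chain} if, for every $j$, some $p$-pair solves $E_1,\ldots,E_{j-1}$ and does not solve $E_j$. A finite system that is independent over $p$-pairs is a $p$-chain in every order.

\begin{lem}\label{lem:separation}
Let $g$ have delay at most $p$, and let $\alpha,\beta\in X^{p+1}$ begin with different letters. For all $u\in X^*$ and $s,s'\in X^\omega$,
\[
 g(u\alpha s)\wedge g(u\beta s')=g(u)\bigl(g(\alpha)\wedge g(\beta)\bigr).
\]
In particular, $g$ is injective on $X^\omega$.
\end{lem}
\begin{proof}
By~\eqref{eq:delay}, neither of $g(\alpha)$ and $g(\beta)$ is a prefix of the other. They therefore differ at a position that both possess, which gives the formula. Any two distinct infinite words can be written as $u\alpha s$ and $u\beta s'$, so their images have a finite longest common prefix.
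\end{proof}

\begin{defi}\label{def:fork}
A \emph{fork} is an ordered pair of infinite equations $(x,y),(x',y')$ with $x\neq x'$ and $y\neq y'$. It has a unique expression
\begin{equation}\label{eq:fork}
 (x,y)=(u\alpha s,\ v\gamma t),\qquad (x',y')=(u\beta s',\ v\delta t'),
\end{equation}
where $u=x\wedge x'$, $v=y\wedge y'$, and $\alpha,\beta,\gamma,\delta$ have length $p+1$. Its \emph{position} is $(u,v)$ and its \emph{type} is $(\alpha,\gamma;\beta,\delta)$.
\end{defi}

The type is defined without reference to a morphism. The next lemma shows that it nevertheless determines the balance at the position.

\begin{lem}[Critical overflow]\label{lem:overflow}
Suppose a $p$-pair $\varphi=(g,h)$ solves both equations in~\eqref{eq:fork}. Put $P=g(\alpha)\wedge g(\beta)$ and $Q=h(\gamma)\wedge h(\delta)$. Then
\begin{equation}\label{eq:overflow}
 g(u)P=h(v)Q.
\end{equation}
Consequently, if $\varphi$ solves the equations of two forks of the same type, then it has the same balance at their positions.
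\end{lem}
\begin{proof}
By Lemma~\ref{lem:separation}, the left side of~\eqref{eq:overflow} is $g(x)\wedge g(x')$ and the right side is $h(y)\wedge h(y')$. These words are equal. Hence $\lambda_\varphi(u,v)=|Q|-|P|$, which depends only on $\varphi$ and the type.
\end{proof}

\begin{lem}[Fork exchange]\label{lem:exchange}
Suppose a $p$-pair $\varphi$ solves both equations in~\eqref{eq:fork} and a third infinite equation $(u_0\alpha s_0,\ v_0\gamma t_0)$. If $\lambda_\varphi(u_0,v_0)=\lambda_\varphi(u,v)$, then $\varphi$ solves
\[
 (u_0\beta s',\ v_0\delta t').
\]
\end{lem}
\begin{proof}
Let $\varphi=(g,h)$ and take $P,Q$ from Lemma~\ref{lem:overflow}. The words $g(u_0)P$ and $h(v_0)Q$ are prefixes of the common image of the third equation. They have equal lengths because $\lambda_\varphi(u_0,v_0)=|Q|-|P|$. Thus $g(u_0)P=h(v_0)Q$.

Write $g(\beta s')=P\xi$ and $h(\delta t')=Q\zeta$. The second equation in~\eqref{eq:fork} gives $g(u)P\xi=h(v)Q\zeta$, so $\xi=\zeta$ by~\eqref{eq:overflow}. Therefore
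\[
 g(u_0\beta s')=g(u_0)P\xi=h(v_0)Q\zeta=h(v_0\delta t').\qedhere
\]
\end{proof}

Together the two lemmas say that the exchanged equation holds exactly when the two balances agree. Lemma~\ref{lem:overflow} will be used to derive linear conditions from equations, and Lemma~\ref{lem:exchange} to derive equations from linear conditions.

\section{Test sets}\label{sec:test}

In this section $Y=X$, and a word $w$ stands for the equation $(w,w)$. A \emph{$p$-test set} of $L\subseteq X^*$ is a subset $T\subseteq L$ such that every $p$-pair solving all words of $T$ solves all words of $L$. For a vector $d\in\Q^X$, write
\[
 \lambda_\varphi(d)=\sum_{a\in X}d_a\bigl(|g(a)|-|h(a)|\bigr).
\]
Two distinct infinite words $u\alpha s$ and $u\beta s'$ form a fork of type $(\alpha,\alpha;\beta,\beta)$. We record this type as the unordered pair $\{\alpha,\beta\}$. Since $\alpha$ and $\beta$ begin with different letters, there are $\binom n2n^{2p}$ such pairs. Put
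\begin{equation}\label{eq:testbound}
 N_p(n)=n+\binom n2n^{2p}.
\end{equation}

The selection algorithm reads the words of $L$ in any order and ignores the empty word. It maintains a set $T$ of retained words, a subspace $V\subseteq\Q^X$, and a table with at most one entry for each pair $\{\alpha,\beta\}$. An entry consists of a finite word $r$ and two infinite words $r\alpha t$ and $r\beta t'$. If $z$ is the first nonempty word read, the algorithm starts with $T=\{z\}$, $V=\Q\Psi(z)$, and the empty table. Each later word is processed as in Figure~\ref{fig:sift}.

\begin{figure}[htbp]
\begin{minipage}{\linewidth}
\small
\begin{tabbing}
\hspace{1.3em}\=\hspace{1.3em}\=\hspace{1.3em}\=\kill
\textsc{Sift}$(w)$\\
\>Set $x=z^\omega$ and $y=wz^\omega$.\\
\>While $w$ is not a prefix of $x$:\\
\>\>Write $x=u\alpha s$ and $y=u\beta s'$, where $u=x\wedge y$ and $|\alpha|=|\beta|=p+1$.\\
\>\>(1) If $\{\alpha,\beta\}$ has no entry, enter $(u,x,y)$, add $w$ to $T$, and stop.\\
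\>\>Let the entry for $\{\alpha,\beta\}$ consist of $r$, $r\alpha t$, and $r\beta t'$.\\
\>\>(2) If $\Psi(u)-\Psi(r)\notin V$, adjoin this vector to $V$, add $w$ to $T$, and stop.\\
\>\>(3) Replace $x$ by $u\beta t'$.\\
\>(4) If $\Psi(w)\notin V$, adjoin this vector to $V$, add $w$ to $T$, and stop.\\
\>(5) Discard $w$.
\end{tabbing}
\end{minipage}
\caption{Processing one word. The procedure never refers to a morphism.}
\label{fig:sift}
\end{figure}

At any stage, call a $p$-pair \emph{admissible} if it solves every word of the current set $T$. Call a finite or infinite word \emph{forced} if every admissible pair solves it. A forced word remains forced when $T$ grows.

\begin{lem}[Sifting]\label{lem:sift}
The procedure \textsc{Sift} terminates and preserves the following properties.
\begin{enumerate}
\item[(a)] The form $\lambda_\varphi$ vanishes on $V$ for every admissible pair $\varphi$.
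\item[(b)] Both infinite words of every table entry are forced.
\end{enumerate}
Every discarded word is forced.
\end{lem}
\begin{proof}
Both properties hold after initialization. We first show that $x$ is forced throughout a call. This is true of $z^\omega$, since $z\in T$. At step~(3), the vector $\Psi(u)-\Psi(r)$ lies in $V$, so every admissible pair has the same balance at $u$ and at $r$. It solves $r\alpha t$ and $r\beta t'$ by~(b), and it solves $x=u\alpha s$. By Lemma~\ref{lem:exchange} it solves $u\beta t'$.

Step~(3) increases the length of the common prefix of $x$ and $y$. The loop ends once this length reaches $|w|$, so it runs at most $|w|$ times.

When $w$ is added to $T$, the word $y=wz^\omega$ becomes forced. Hence step~(1) preserves~(b). After step~(2), every admissible pair solves the two forks $(x,y)$ and $(r\alpha t,r\beta t')$, which have the same type. Lemma~\ref{lem:overflow} shows that its balance vanishes on $\Psi(u)-\Psi(r)$. After step~(4), every admissible pair solves $w$, so its balance vanishes on $\Psi(w)$. Thus~(a) is preserved.

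At step~(5), the word $w$ is a prefix of the forced word $x$, and $\Psi(w)\in V$. For an admissible pair $(g,h)$, the words $g(w)$ and $h(w)$ are therefore prefixes of $g(x)=h(x)$ of the same length. They are equal.
\end{proof}

\begin{thm}[Uniform test sets]\label{thm:test}
Every language over $n$ letters has a $p$-test set of at most $N_p(n)$ words, and every $p$-chain of finite words has length at most $N_p(n)$. For an explicitly listed finite language, such a test set is computable in one pass, in time polynomial in $n$, $p$, and the total length of its words.
\end{thm}
\begin{proof}
If $L$ contains no nonempty word, take $T=\varnothing$. Otherwise run the algorithm along an enumeration of $L$. Initially $|T|=\dim V=1$. Every further retained word either increases $\dim V$ or fills an empty table entry. Hence $|T|\leq N_p(n)$ at all times, and $T$ is eventually constant. By Lemma~\ref{lem:sift}, the final set $T$ forces every word of $L$.

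Now run the algorithm on a $p$-chain $w_1,\ldots,w_m$. Its words are nonempty. When $w_j$ is read, $T$ is contained in $\{w_1,\ldots,w_{j-1}\}$, so some admissible pair fails $w_j$. Thus no word is discarded, and $m\leq N_p(n)$.

For the running time, store only $\Psi(r)$ and the two tails $\alpha t$ and $\beta t'$ of each entry. Every stored tail is a suffix of $w'z^\omega$ for some $w'\in T$. For the tail taken from $y$ this is immediate. The tail taken from $x$ is a suffix of $z^\omega$ or of a previously stored tail, so the claim follows by induction. A tail is therefore specified by a retained word and an offset. A call scans the first $|w|+p$ letters of $y$ against such tails. It performs at most $|w|$ table searches and at most $|w|+1$ membership tests in $V$. The table has at most one entry per input word, and all vectors have integer coordinates bounded in absolute value by the input length.
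\end{proof}

\begin{cor}\label{cor:prefix}
Every language over $n$ letters has a test set of at most $n(n+1)/2$ words for prefix morphisms.
\end{cor}

Reversing all words gives the same statements for suffix morphisms and for bounded delay from right to left. The language $X$ shows that $n$ words may be necessary. For chains, the dimension term in~\eqref{eq:testbound} does not suffice.

\begin{prop}[A lower bound for chains]\label{prop:lower}
Over $n$ letters there is a $0$-chain of $2n-1$ finite words. In particular, the chain bound $N_0(2)=3$ is attained.
\end{prop}
\begin{proof}
Let $X=\{a_1,\ldots,a_n\}$ and $w_i=a_i\cdots a_na_1\cdots a_{i-1}$. Consider
\[
 w_1,\ldots,w_n,\ a_1,\ldots,a_{n-1}.
\]
All morphisms below fix the letters not mentioned, and all are marked. Let $\#$ be a new letter.

For $w_1$, take $g(a_1)=a_1\#$ and let $h$ be the identity. For $w_i$ with $i\geq2$, take $g(a_{i-1})=a_{i-1}\#$ and $h(a_i)=\#a_i$. Each $w_l$ with $l<i$ contains the factor $a_{i-1}a_i$ and is solved. The two images of $w_i$ begin with different letters.

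For $a_j$ with $j<n$, take $g(a_j)=w_ja_j$ and $h(a_n)=w_na_n$. Then $g(w_i)=w_i^2=h(w_i)$ for every $i$. The morphisms agree on $a_1,\ldots,a_{j-1}$ and differ on $a_j$.
\end{proof}

\section{Equations with separated unknowns}\label{sec:separated}

We return to arbitrary alphabets $X$ and $Y$. Different solutions of one equation may now align its two sides in different ways. The position of a fork supplies a cut of both sides that does not depend on the solution.

For a nonempty set $\mathcal S$ of $p$-pairs, let $\Omega(\mathcal S)\subseteq X^\omega\times Y^\omega$ be the set of infinite equations solved by all its members. Let $\Lambda(\mathcal S)$ be the linear span of the forms $\lambda_\varphi$ with $\varphi\in\mathcal S$. The injectivity in Lemma~\ref{lem:separation} shows that two distinct elements of $\Omega(\mathcal S)$ differ in both components, so they form a fork. The \emph{signature} $\Sig(\mathcal S)$ is the set of types of these forks.

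A signature containing $(\alpha,\gamma;\beta,\delta)$ also contains the opposite type $(\beta,\delta;\alpha,\gamma)$. The number of pairs of opposite types is
\begin{equation}\label{eq:types}
 \tau_p(n,k)=2\binom n2\binom k2(nk)^{2p}.
\end{equation}
When $\mathcal S$ shrinks, $\Lambda(\mathcal S)$ can only shrink, while $\Omega(\mathcal S)$ and $\Sig(\mathcal S)$ can only grow. The next lemma is the analogue of the generation property in \cite{BD2006}.

\begin{lem}[Generation]\label{lem:generation}
Let $\varnothing\neq\mathcal S'\subseteq\mathcal S$. Suppose that
\[
 \Lambda(\mathcal S)=\Lambda(\mathcal S'),\qquad \Sig(\mathcal S)=\Sig(\mathcal S'),
\]
and that $\Omega(\mathcal S)$ and $\Omega(\mathcal S')$ are both empty or both nonempty. Then every equation solved by all members of $\mathcal S'$ is solved by all members of $\mathcal S$.
\end{lem}
\begin{proof}
First let $(x,y)\in\Omega(\mathcal S')$. Choose any $(x_0,y_0)\in\Omega(\mathcal S)$. If it differs from $(x,y)$, the two equations form a fork in $\Omega(\mathcal S')$, say
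\[
 (x_0,y_0)=(u_0\alpha s_0,\ v_0\gamma t_0),\qquad
 (x,y)=(u_0\beta s_1,\ v_0\delta t_1).
\]
Since the signatures agree, $\Omega(\mathcal S)$ contains a fork~\eqref{eq:fork} of the same type, at some position $(u,v)$.

Each $\varphi\in\mathcal S'$ solves the equations of both forks. Lemma~\ref{lem:overflow} gives
\[
 \lambda_\varphi(u_0,v_0)=\lambda_\varphi(u,v).
\]
This condition is linear in $\lambda_\varphi$. It therefore holds throughout $\Lambda(\mathcal S')=\Lambda(\mathcal S)$, and in particular for every $\varphi\in\mathcal S$. By Lemma~\ref{lem:exchange},
\[
 (u_0\beta s',\ v_0\delta t')\in\Omega(\mathcal S).
\]
In both components, this equation has a longer common prefix with $(x,y)$ than $(x_0,y_0)$ has.

Repeat the step. Either we reach $(x,y)$, or we obtain elements of $\Omega(\mathcal S)$ that agree with it on arbitrarily long prefixes of both components. In the latter case, $g(x)$ and $h(y)$ have arbitrarily long common prefixes for every $(g,h)\in\mathcal S$, because $g$ and $h$ are nonerasing. In both cases $(x,y)\in\Omega(\mathcal S)$.

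Now let $(u,v)$ be a finite equation solved by all members of $\mathcal S'$. Equality of the spans gives $|g(u)|=|h(v)|$ for every $(g,h)\in\mathcal S$. If either word is empty, both are, and there is nothing to prove. Otherwise $(u^\omega,v^\omega)$ lies in $\Omega(\mathcal S')$ and hence in $\Omega(\mathcal S)$. Then $g(u)$ and $h(v)$ are prefixes of the same infinite word and have the same length.
\end{proof}

\begin{thm}[Chains of separated equations]\label{thm:chains}
Every $p$-chain of finite or infinite equations over $X$ and $Y$ has length at most
\[
 B_p(n,k)=n+k+1+\tau_p(n,k).
\]
Consequently, every system of such equations has a subsystem of at most $B_p(n,k)$ equations that is solved by exactly the same $p$-pairs.
\end{thm}
\begin{proof}
Let $E_1,\ldots,E_m$ be a $p$-chain. Choose $\varphi_j$ solving $E_1,\ldots,E_{j-1}$ but not $E_j$, and put $\mathcal S_j=\{\varphi_j,\ldots,\varphi_m\}$. For $j<m$, all members of $\mathcal S_{j+1}$ solve $E_j$, while one member of $\mathcal S_j$ does not. By Lemma~\ref{lem:generation}, the passage from $\mathcal S_j$ to $\mathcal S_{j+1}$ lowers the dimension of $\Lambda$, enlarges the signature, or makes $\Omega$ nonempty.

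The dimension lies between $1$ and $n+k$, so the first event occurs at most $n+k-1$ times. The second occurs at most $\tau_p(n,k)$ times, and the third at most once. Hence $m-1\leq n+k+\tau_p(n,k)$.

For the last assertion, repeatedly select an equation of the system that fails for some $p$-pair solving all equations selected so far. The selected equations form a $p$-chain, so the process stops after at most $B_p(n,k)$ selections.
\end{proof}

\section{HDT0L systems and short distinguishing words}\label{sec:hdt0l}

An \emph{HDT0L system} over a finite control alphabet $I$ is a tuple $G=(X,(\sigma_i)_{i\in I},u,g)$. It consists of endomorphisms $\sigma_i$ of $X^*$, called tables, an axiom $u\in X^*$, and an output morphism $g:X^*\to A^*$. Its value on a control word is
\[
 G(i_1\cdots i_r)=g\sigma_{i_r}\cdots\sigma_{i_1}(u).
\]
Two systems over $I$ are \emph{equivalent} if their values agree on $I^*$.

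\begin{lem}\label{lem:composition}
If $g$ has delay at most $p$ and $\sigma$ is a prefix endomorphism, then $g\sigma$ has delay at most $p$.
\end{lem}
\begin{proof}
The composite is nonerasing. For distinct letters $a,b$, write $\sigma(a)=zcz'$ and $\sigma(b)=zdz''$ with distinct letters $c,d$. Suppose $g\sigma(as)$ is a prefix of $g\sigma(bt)$, where $|s|\geq p$. Cancelling $g(z)$ shows that $g(cz'\sigma(s))$ is a prefix of $g(dz''\sigma(t))$. Since $|z'\sigma(s)|\geq p$, this contradicts~\eqref{eq:delay}.
\end{proof}

\begin{thm}[Short distinguishing words]\label{thm:hdt0l}
Let $G=(X,(\sigma_i),u,g)$ and $H=(Y,(\rho_i),v,h)$ have prefix tables and output morphisms of delay at most $p$. If they are inequivalent, they differ on a control word of length at most
\[
 n+k+\tau_p(n,k).
\]
If they have the same alphabet, tables, and axiom, then length $N_p(n)-1$ suffices.
\end{thm}
\begin{proof}
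Let $i_1\cdots i_r$ be a shortest control word on which the systems differ. For $0\leq j\leq r$, set
\begin{align*}
 E_j&=\bigl(\sigma_{i_j}\cdots\sigma_{i_1}(u),\ \rho_{i_j}\cdots\rho_{i_1}(v)\bigr),\\
 \varphi_j&=\bigl(g\sigma_{i_r}\cdots\sigma_{i_{j+1}},\ h\rho_{i_r}\cdots\rho_{i_{j+1}}\bigr),
\end{align*}
where an empty composite is the identity. Each $\varphi_j$ is a $p$-pair by Lemma~\ref{lem:composition}.

For $l\leq j$, applying $\varphi_j$ to $E_l$ gives the values of the two systems on $i_1\cdots i_l\,i_{j+1}\cdots i_r$. These values differ when $l=j$. When $l<j$ the control word is shorter than $r$, so they agree. Thus $E_0,\ldots,E_r$ is a $p$-chain, and Theorem~\ref{thm:chains} gives $r+1\leq B_p(n,k)$. With common tables and axiom, each $E_j$ has the form $(w,w)$, and Theorem~\ref{thm:test} gives $r+1\leq N_p(n)$.
\end{proof}

The bound is independent of the number of tables and of the lengths of the axioms and images.

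\begin{cor}\label{cor:conp}
For fixed $p$, equivalence of HDT0L systems with prefix tables and output morphisms of delay at most $p$ is in $\coNP$. It is decidable in polynomial time if $n$ and $k$ are fixed, or if $|I|=1$.
\end{cor}
\begin{proof}
A straight-line program is a context-free grammar with one rule per nonterminal that generates a single word. The value of a system on a control word of length $r$ has such a program, with one nonterminal for each letter at each of $r+1$ levels and a start symbol. Its size is polynomial in $r$ and the size of the system. Equality of two words given by straight-line programs is decidable in polynomial time \cite{Plandowski1994}.

The control word supplied by Theorem~\ref{thm:hdt0l} has polynomial length, so it certifies inequivalence. In each of the two special cases there are only polynomially many control words within the length bound, and all can be tested.
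\end{proof}

\section{A two-letter separation from prefix inequalities}\label{sec:inequalities}

The proofs use the fact that equality of lengths is a linear condition. If equations are replaced by prefix comparisons, the corresponding conditions are half-spaces. The standard example of points on a parabola then rules out any bound.

\begin{prop}\label{prop:inequalities}
Let $X=\{a,b\}$ and $Y=\{c,d\}$. There are pairs $(g_j,h_j)$ of marked morphisms, for $j\geq1$, such that for every $t\geq1$,
\[
 g_j(ba^t)\text{ is a prefix of }h_j(dc^{t^2})\quad\Longleftrightarrow\quad t\neq j.
\]
\end{prop}
\begin{proof}
Over the alphabet $\{\#,0\}$, put $g_j(a)=0^{2j}$, $g_j(b)=\#0$, $h_j(c)=0$, and $h_j(d)=\#0^{j^2}$. The two images are $\#0^{2jt+1}$ and $\#0^{j^2+t^2}$. The first is a prefix of the second exactly when $(t-j)^2\geq1$.
\end{proof}

\section{Concluding remarks}

For morphisms of delay at most $p$, each new word in a chain must reveal a fork type or impose a linear condition on image lengths. This turns the finiteness theorem of Choffrut and Karhum\"aki into a uniform bound, with a selection procedure that inspects only the words.

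The unrestricted problem remains open, and our argument does not cover all injective morphisms. Without a common bound on the delay, the point at which two images separate may depend on arbitrarily many letters after the fork. There is then no finite set of types to which Lemma~\ref{lem:overflow} applies. Theorem~\ref{thm:test} and its mirror image show that any family of unboundedly long chains over a fixed alphabet needs witnessing pairs whose delays are unbounded, or infinite, in both reading directions.

Two narrower questions concern prefix morphisms. The maximum length of a chain of finite words lies between $2n-1$ and $n(n+1)/2$, and we do not know whether it is linear. We also do not know whether the equivalence problem of Corollary~\ref{cor:conp} can be solved in polynomial time when the alphabets and the tables are both part of the input.

\end{document}
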